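# On the Gorenstein locus in $\mathcal Hilb_6(\mathbb P^4_k)$ via cubic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be algebraically closed of characteristic different from $2$ and $3$. Casnati and Notari proved that the arithmetically Gorenstein locus of $\mathcal Hilb_d(\mathbb P^{d-2}_k)$ is singular for all $d\ge6$, and that for $d=6$ it is irreducible and singular exactly at the $G$-fat points. We give a short elementary proof. It uses no classification of algebras, no structure theorem for Gorenstein ideals and no explicit smoothing.

## 1. Introduction and notation

Let $\mathcal Hilb_d(\mathbb P^n_k)$ be the Hilbert scheme of finite subschemes of degree $d$ in projective space over an algebraically closed field $k$. It is smooth and irreducible for $n=2$ (see [Fo]), but reducible for $n\ge3$ and large $d$ (see [Ia]). One may hope for better behaviour from the loci
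$$\mathcal Hilb_d^{aG}(\mathbb P^n_k)\subseteq\mathcal Hilb_d^{G}(\mathbb P^n_k)$$
of arithmetically Gorenstein and of Gorenstein subschemes.

G. Casnati and R. Notari studied the case $n=d-2$ in [C–N1]. They call *$G$-fat point* a subscheme projectively equivalent to the scheme $G_d$ with ideal
$$(x_ix_j-\delta_{i,j}x_1^2)_{1\le i\le j\le n}\subseteq k[x_0,\dots,x_n].$$
Let $\mathcal G_d$ be the locus of $G$-fat points. Our aim is a new proof of their main result.

**Theorem A.** *Let $\operatorname{char}k\ne2,3$.*

1. *For every $d\ge6$, the locus $\mathcal Hilb_d^{aG}(\mathbb P^{d-2}_k)$ is singular at all points of $\mathcal G_d$.*
2. *The locus $\mathcal Hilb_6^{aG}(\mathbb P^4_k)$ is irreducible, and its singular locus is $\mathcal G_6$.*
3. *The support map identifies $\mathcal G_6$ with the bundle over $\mathbb P^4_k$ of smooth quadrics in the projectivized cotangent spaces.*

Part 3 corrects one clause of the original statement. Theorem A in the arXiv version of [C–N1] says that the singular locus is isomorphic to $\mathbb P^4_k$. What is proved there (Theorem 5.4) is that it equals $\mathcal G_6$. This locus has dimension $13$ and is only fibred over $\mathbb P^4_k$.

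The proof in [C–N1] lists the $20$ Gorenstein algebras of degree $6$, and then constructs families and computes tangent spaces case by case. The shortest later proof known to us is contained in [C–N2]. It treats embedding dimension at most $3$ through the deformation theory of Pfaffian ideals ([Kl], [K–MR]), which rests on the Buchsbaum–Eisenbud theorem [B–E]. It treats the $G$-fat point by an explicit family and the tangent space computation of [C–N1]. Irreducibility is also a special case of the much more general results of [C–E–V–V] and [C–J–N].

The approach closest to ours goes through polar simplices. K. Ranestad and F.-O. Schreyer compute the equations of affine charts of the variety of schemes apolar to a quadric, and in degree $6$ they find a cone over the spinor tenfold (see [R–S], Section 5). In characteristic $0$, these charts are related to the Gorenstein locus by smooth morphisms in [J–R–S].

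We also replace the Hilbert scheme by a cone, but we never need to determine its equations. In Section 2 we construct this cone inside the space of cubic forms in $d-2$ variables. In Section 3 we see that it is not closed under addition, so that its vertex is singular. In Section 4, where $d=6$, five linear conditions at one point give irreducibility and the singular locus together.

Several ingredients are borrowed. Non-degenerate functionals vanishing at $1$, and the degeneration to the $G$-fat point that they provide, appear in [H–J–N–Y]. Proposition 2.4 is a variant of the comparisons in [Po] and [J–R–S]. Equation (2.3.1) is a form of the condition called conformal associativity in [Fx]. Lemma 4.1 is the classical degeneration to a highest weight vector, and [R–S] likewise test smoothness after a torus degeneration. Our contribution is the use made of these tools in Propositions 3.1 and 4.2.

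### Notation

From now on $\operatorname{char}k\ne2,3$, $d\ge6$ and $n:=d-2$. Algebras are commutative, associative and unital, and points are closed points. We identify $\mathcal O_X$ with its ring of sections when $X$ is finite.

A finite $k$-algebra $A$ is Gorenstein if and only if it has a linear form $\lambda$ such that the pairing $\lambda(ab)$ is non-degenerate (see [Ei], Proposition 21.5). This is an open condition in families. A finite scheme $X\subseteq\mathbb P^n_k$ is arithmetically Gorenstein if its homogeneous coordinate ring $S_X$ is Gorenstein, and then $X$ is Gorenstein. The reduced subschemes form a smooth open subset of dimension $dn$ in $\mathcal Hilb_d^G(\mathbb P^n_k)$.

As in [C–N1], the singular points of $\mathcal Hilb_d^{aG}(\mathbb P^n_k)$ are its obstructed points, that is, those at which the Hilbert scheme is singular. Near $\mathcal G_d$ the locus coincides with the whole Hilbert scheme (Lemma 3.3).

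We fix $V:=k^n$ with its standard symmetric form $\langle\ ,\ \rangle$ and orthonormal basis $v_1,\dots,v_n$. Since $n\ge4$, we can also fix isotropic vectors $e,f,p,q\in V$ with
$$\langle e,f\rangle=\langle p,q\rangle=1$$
and with $e,f$ orthogonal to $p,q$. Let $C$ be the space of symmetric trilinear forms on $V$, which we call cubic forms. The connected group $\Gamma:=k^*\times SO(V)$ acts on $C$, the first factor by scalars.

## 2. Gorenstein algebras and cubic forms

Let $R$ be a $k$-algebra and let $A$ be an $R$-algebra which is locally free of rank $d$.

**Definition 2.1.** A *frame* on $A$ consists of an $R$-linear map $\lambda\colon A\to R$, such that the pairing $\lambda(ab)$ is perfect, and of elements $v_1,\dots,v_n\in A$, such that
$$\lambda(1)=0,\qquad\lambda(v_i)=0,\qquad\lambda(v_iv_j)=\delta_{i,j}.$$
We identify the span of the $v_i$ with $V\otimes R$. The *cubic form* of the frame is $c(x,y,w):=\lambda(xyw)$, for $x,y,w\in V$.

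The orthogonal complement of $V\otimes R$ in $A$ has rank $2$, carries a perfect pairing and contains $1$. Hence it contains an element $u$ with $\lambda(u)=1$. The Gram determinant of $1,u$ is $-1$, so these elements are a basis of the complement. Thus $z:=u-\lambda(u^2)/2$ is the unique element of $A$ with
$$\lambda(z)=1,\qquad\lambda(zv_i)=0,\qquad\lambda(z^2)=0.$$

A framed algebra therefore has a canonical basis $1,v_1,\dots,v_n,z$, and $\lambda$ is the coefficient of $z$. Up to unique isomorphism, it is just a commutative, associative multiplication table on this basis, with unit $1$ and the prescribed Gram matrix. So framed algebras are represented by an affine scheme $F$ whose coordinates are the structure constants.

For $x,y\in V$ we have
$$xy=\langle x,y\rangle z+x\circ y+b(x,y),\tag{2.1.1}$$
where $b(x,y):=\lambda(xyz)\in R$, and $x\circ y\in V\otimes R$ is defined by $\langle x\circ y,w\rangle=c(x,y,w)$. It follows that
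$$\lambda\big((xy)(x'y')\big)=\langle x\circ y,x'\circ y'\rangle+\langle x,y\rangle b(x',y')+\langle x',y'\rangle b(x,y).\tag{2.1.2}$$

**Lemma 2.2.** *The morphism $F\to C$ sending a framed algebra to its cubic form is a closed immersion.*

*Proof.* We must express all structure constants as universal polynomials in $c$. Let $i,j,h$ be distinct, and apply (2.1.2) to both sides of
$$(v_iv_j)(v_hv_h)=(v_iv_h)(v_jv_h),\qquad(v_iv_i)(v_jv_j)=(v_iv_j)(v_iv_j).$$
This expresses $b(v_i,v_j)$ and $b(v_i,v_i)+b(v_j,v_j)$ in terms of $c$. Since $n\ge3$ and $2$ is invertible, we obtain all of $b$, hence all products of two elements of $V$.

For $i\ne j$, both $v_iv_j$ and $y_j:=v_j^2-z$ lie in the span of $1,v_1,\dots,v_n$. The remaining products are then given in turn by
$$v_iz=v_j(v_iv_j)-v_iy_j,\qquad z^2=v_1(v_1z)-y_1z.\qquad\square$$

We now regard $F$ as a closed subscheme of $C$, and write $A_c$ for the algebra corresponding to $c\in F$.

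**Lemma 2.3.**

1. *The scheme $F$ is stable under $\Gamma$. In particular it is a cone.*
2. *If $x,y\in V$ satisfy $\langle x,x\rangle=\langle x,y\rangle=\langle y,y\rangle=0$, then on $F$ we have*
$$\langle x\circ x,y\circ y\rangle=\langle x\circ y,x\circ y\rangle.\tag{2.3.1}$$
3. *For every isotropic $a\in V$, the form $c_a(x,y,w):=\langle a,x\rangle\langle a,y\rangle\langle a,w\rangle$ lies in $F$. Moreover $A_0\cong\mathcal O_{G_d}$.*

*Proof.* The group $SO(V)$ acts by changing the $v_i$, and the frame $(t^{-2}\lambda,tv_1,\dots,tv_n)$ has cubic form $tc$. This proves 1. For 2, apply (2.1.2) to $(xx)(yy)=(xy)(xy)$.

For 3, define a product on $k\oplus V\oplus kz$, with unit $1$, by
$$xy:=\langle x,y\rangle z+\langle a,x\rangle\langle a,y\rangle a,\qquad xz:=0,\qquad z^2:=0.$$
It is associative because $(xy)w=c_a(x,y,w)z$ is symmetric in $x,y,w$. The coefficient of $z$ and the $v_i$ form a frame with cubic form $c_a$. For $a=0$ this is the multiplication table of $\mathcal O_{G_d}$. $\square$

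Next we compare $F$ with $H:=\mathcal Hilb_d^G(\mathbb A^n_k)$. A subscheme $X\subseteq\mathbb A^n$ with a frame on $\mathcal O_X$ is the same thing as a framed algebra with $n$ elements generating it. Generation is an open condition, so these pairs are represented by an open subscheme $E\subseteq F\times\mathbb A^{dn}_k$. There are two projections
$$H\xleftarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }F,$$
and $\beta$ is smooth of relative dimension $dn$.

**Proposition 2.4.** *The morphism $\alpha$ is surjective and smooth of relative dimension $\binom d2$. Consequently:*

1. *every $X\in H$ satisfies $\mathcal O_X\cong A_c$ for some $c\in F$;*
2. *for any such $c$, the scheme $H$ is smooth at $X$ if and only if $F$ is smooth at $c$;*
3. *$F$ has an irreducible component of dimension $\binom d2$.*

*Proof.* We build $E$ over $H$ in two steps. First we choose $\lambda$ in an open subset of the bundle of linear forms vanishing at $1$, which has rank $n+1$. Then we choose $n$ vectors $v_i$ in the bundle $\ker\lambda$, also of rank $n+1$, subject to the $\binom{n+1}2$ equations $\lambda(v_iv_j)=\delta_{i,j}$.

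These equations have surjective differential along the fibres. Indeed, for a symmetric matrix $s$, moving $v_i$ in the direction $\sum_js_{i,j}v_j$ moves the Gram matrix in the direction $2s$. Hence $\alpha$ is smooth of relative dimension
$$(n+1)+n(n+1)-\binom{n+1}2=\binom d2.$$

For surjectivity, let $X\in H$ and take $\lambda_0$ on $\mathcal O_X$ with non-degenerate pairing. The hyperplane $\ker\lambda_0$ contains no non-zero ideal, so it is none of the finitely many maximal ideals. As $k$ is infinite, it therefore contains a unit $u$. The form $\lambda(a):=\lambda_0(ua)$ again has non-degenerate pairing, and $\lambda(1)=0$. On $\ker\lambda=1^\perp$ this pairing has radical $k\cdot1$, hence rank $n$, so $\ker\lambda$ contains $n$ orthonormal vectors.

Statements 1 and 2 follow. For 3, compare dimensions at a point of $E$ lying over a reduced scheme, where $H$ is smooth of dimension $dn$. $\square$

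Every finite subscheme of $\mathbb P^n_k$ misses some hyperplane. Thus $\mathcal Hilb_d^G(\mathbb P^n_k)$ is covered by open copies of $H$, any two of which meet. Smoothness and irreducibility can therefore be checked on $H$.

## 3. The $G$-fat point and its obstructedness

**Proposition 3.1.** *The cone $F$ is singular at $0$.*

*Proof.* Since $F$ is a union of lines through $0$, its points lie in the tangent space $T_0F\subseteq C$. If $F$ were smooth at $0$, they would fill $T_0F$ for dimension reasons. In particular $F$ would contain $c_e+c_f$.

Take $x:=f+p$ and $y:=e-q$, which are isotropic and orthogonal to each other. For the form $c_e+c_f$ we have
$$x\circ x=e,\qquad y\circ y=f,\qquad x\circ y=0.$$
Then (2.3.1) reads $1=0$, a contradiction. $\square$

The next two lemmas locate the $G$-fat points in the Hilbert scheme.

**Lemma 3.2.** *A subscheme $X\subseteq\mathbb P^n_k$ lies in $\mathcal G_d$ if and only if $\mathcal O_X\cong A_0$. Such subschemes correspond bijectively to pairs consisting of a point $P\in\mathbb P^n_k$ and a smooth quadric in the projectivized cotangent space at $P$.*

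*Proof.* Let $X$ be supported at $P$, with ideal $I$ in the local ring $(\mathcal O_{\mathbb P^n,P},\mathfrak m)$. By the multiplication table of $A_0$, we have $\mathcal O_X\cong A_0$ exactly when $\mathfrak m^3\subseteq I\subseteq\mathfrak m^2$ and $I/\mathfrak m^3\subseteq\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)$ is the hyperplane defined by a non-degenerate symmetric form on $\mathfrak m/\mathfrak m^2$. This form is unique up to a scalar. All such forms are linearly equivalent, so all such $X$ are projectively equivalent to $G_d$. $\square$

**Lemma 3.3.** *The locus $\mathcal Hilb_d^{aG}(\mathbb P^n_k)$ contains an open neighbourhood of $\mathcal G_d$ in $\mathcal Hilb_d(\mathbb P^n_k)$.*

*Proof.* It is enough to find a neighbourhood of $G_d$. Consider those $X\subseteq\{x_0\ne0\}=\mathbb A^n_k$ for which $1,x_1,\dots,x_n,x_1^2$ is a basis of $\mathcal O_X$, and the coefficients of $x_1^2$ in the products $x_ix_j$ form an invertible matrix. These conditions are open and hold for $G_d$.

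For such an $X$, the element $x_0$ is regular on $S_X$. The quotient $S_X/(x_0)$ has Hilbert function $(1,n,1)$ and non-degenerate multiplication in degree $1$. Its socle is one-dimensional, so $S_X$ is Gorenstein. $\square$

Finally, let $L\subseteq C$ be the subspace of forms such that $c(x,x,x)=0$ for all isotropic $x$.

**Lemma 3.4.** *We have $\dim L=n$, and $A_c\cong A_0$ for all $c\in F\cap L$.*

*Proof.* The polynomial $\langle x,x\rangle$ is irreducible, so $c\in L$ if and only if $c(x,x,x)=3\langle x,x\rangle\ell(x)$ for some $\ell\in V^*$. Since $6$ is invertible, this is equivalent to
$$c(x,y,w)=\langle x,y\rangle\ell(w)+\langle x,w\rangle\ell(y)+\langle y,w\rangle\ell(x).$$
Hence $\dim L=n$. If moreover $c\in F$, then $\lambda$ and the elements $v_i-\ell(v_i)$ form a second frame on $A_c$. By the formula above, its cubic form is $0$. $\square$

## 4. Irreducibility and singularities of $\mathcal Hilb_6^{aG}(\mathbb P^4_k)$

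Now let $d=6$. Then $e,f,p,q$ is a basis of $V$, $\dim C=20$ and $\dim L=4$. By Proposition 2.4 we can fix an irreducible component $F^\circ\subseteq F$ of dimension $15$. It is stable under $\Gamma$, because $\Gamma$ is connected.

**Lemma 4.1.** *Every closed $\Gamma$-stable subset $Z\subseteq C$ which is not contained in $L$ contains $c_e$.*

*Proof.* Take $c\in Z\setminus L$. By Witt's theorem, $O(V)$ is transitive on non-zero isotropic vectors. So is $SO(V)$, since the reflection exchanging $p$ and $q$ fixes $f$. We may therefore assume $c(f,f,f)=1$.

Let $g_t\in SO(V)$ send $e,f,p,q$ to $te,t^{-1}f,p,q$. The form $t^3c(g_t\cdot,g_t\cdot,g_t\cdot)$ lies in $Z$ and takes the value $1$ on $(f,f,f)$. Its value on any other triple of basis vectors is a multiple of a positive power of $t$. Hence its limit for $t\to0$ is $c_e$. $\square$

**Proposition 4.2.** *Every point of $F\setminus L$ is a smooth point of $F$ and lies on $F^\circ$.*

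*Proof.* We first bound the tangent space at $c_e$. Let $c_e+\varepsilon\varphi$ be a point of $F$ over $k[\varepsilon]/(\varepsilon^2)$. For $s\in k$, the vectors $x:=f+sp$ and $y:=q-se$ are isotropic and orthogonal to each other. Since $\langle e,x\rangle=1$ and $\langle e,y\rangle=0$, we have
$$x\circ x\equiv e,\qquad x\circ y\equiv y\circ y\equiv0\pmod\varepsilon.$$
Thus (2.3.1) becomes $\langle e,y\circ y\rangle=0$, that is,
$$\varphi(e,q-se,q-se)=0\quad\text{for all }s\in k.$$
The same holds with $p$ and $q$ exchanged. Therefore
$$\varphi(e,e,e)=\varphi(e,e,p)=\varphi(e,e,q)=\varphi(e,p,p)=\varphi(e,q,q)=0.$$
These are five distinct coordinates on $C$, so $\dim T_{c_e}F\le20-5=15$.

On the other hand $F^\circ\not\subseteq L$ for dimension reasons, so $c_e\in F^\circ$ by Lemma 4.1. Since $\dim F^\circ=15$, the scheme $F$ is smooth at $c_e$, and no other component passes through this point.

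Let $Z$ be the union of $\operatorname{Sing}(F)$ and of all components of $F$ other than $F^\circ$. It is closed, $\Gamma$-stable and does not contain $c_e$. Lemma 4.1 gives $Z\subseteq L$. $\square$

**Theorem 4.3.** *The scheme $\mathcal Hilb_6^G(\mathbb P^4_k)$ is irreducible, and it is smooth outside $\mathcal G_6$.*

*Proof.* Let $X\in H$ and write $\mathcal O_X\cong A_c$. If $X\notin\mathcal G_6$, then $c\notin L$ by Lemmas 3.2 and 3.4. So $c\in F^\circ$ and $H$ is smooth at $X$, by Propositions 4.2 and 2.4. If $X\in\mathcal G_6$, we can take $c=0$, which also lies on the closed cone $F^\circ$.

Thus $H$ is the image under $\alpha$ of $\beta^{-1}(F^\circ)$. The latter is an open subset of the irreducible variety $F^\circ\times\mathbb A^{24}_k$, so $H$ is irreducible. $\square$

*Proof of Theorem A.* For every $d\ge6$, the Hilbert scheme is singular along $\mathcal G_d$ by Propositions 2.4 and 3.1 and Lemma 3.2. By Lemma 3.3 it coincides there with the arithmetically Gorenstein locus. This proves 1.

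The locus $\mathcal Hilb_6^{aG}(\mathbb P^4_k)$ lies in the irreducible scheme $\mathcal Hilb_6^G(\mathbb P^4_k)$ and contains a non-empty open subset of it, again by Lemma 3.3. It is therefore dense, hence irreducible. Its singular locus is $\mathcal G_6$ by part 1 and Theorem 4.3. This proves 2.

The construction in Lemma 3.2 gives a bijective morphism from the bundle of smooth quadrics onto $\mathcal G_6$, taken with its reduced structure. The inverse is also a morphism. Indeed, the affine coordinates of the support of $X$ are $\frac16\operatorname{Tr}_{\mathcal O_X}(x_i)$, and the quadric is then given by the rank one quotient $\mathfrak m^2/\mathfrak m^3\to\mathfrak m^2/I$. This proves 3, and shows that $\dim\mathcal G_6=4+9=13$. $\square$
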